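\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title[A hemisphere theorem]{A hemisphere theorem for the fractional $p$-harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak solution of the heat flow of $W^{s,p}$-harmonic maps with values in a closed hemisphere is H\"older continuous near every time at which it does not lie entirely in the equator. This holds in all dimensions, for all $s\in(0,1)$ and $p\in(1,\infty)$, and for measurable kernels $K(x,y,t)\approx|x-y|^{-n-sp}$. No smallness of the energy, stationarity or minimality is assumed. We obtain global H\"older continuous solutions for large initial data. The proof also covers general nonlocal parabolic systems with critical growth, up to and including the sharp threshold.
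\end{abstract}

\maketitle

\section{Introduction and statement of main results}

This paper concerns bounded solutions $u:\R^n\times I\to\R^N$ of the system
\begin{equation}\label{sys}
\partial_tu+Lu=f\quad\text{in }\Omega\times I,
\end{equation}
where $\Omega\subset\R^n$ is open, $I$ is an open interval and
\[
Lu(x,t)=\text{P.V.}\int_{\R^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy .
\]
Here $1<p<\infty$. The kernel is measurable and symmetric in $x,y$, and for some $s\in(0,1)$ and $\Lambda\ge1$,
\begin{equation}\label{ell}
\Lambda^{-1}|x-y|^{-n-sp}\le K(x,y,t)\le\Lambda|x-y|^{-n-sp}.
\end{equation}
The right hand side has critical growth: it may be as large as the energy density
\[
\B u(x,t)=\frac12\int_{\R^n}|u(x,t)-u(y,t)|^pK(x,y,t)\,dy .
\]
The main example is
\begin{equation}\label{flow}
\partial_tu+Lu=(\B u)\,u,\qquad |u|=1,\qquad N\ge2.
\end{equation}
For $K$ independent of $t$, this is the gradient flow of $\E(u)=\frac1p\int_{\R^n}\B u\,dx$ among maps into the unit sphere. Its time independent solutions are the weakly $W^{s,p}$-harmonic maps. Solutions of \eqref{flow} can be discontinuous, and the problem is to decide how much of the sphere they may cover before this happens.

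For second order systems with a linear principal part the answer is classical. Hildebrandt, Kaul and Widman \cite{HKW} proved that weakly harmonic maps into compact subsets of an open hemisphere are regular, and Jost \cite{Jost} studied the heat flow under such a condition. Optimal conditions for diagonal systems with quadratic growth are due to Wiegner \cite{Wie} and Hildebrandt and Widman \cite{HW}, and to Giaquinta and Struwe \cite{GS} in the parabolic case. Caffarelli \cite{Caf} gave a proof that traps the solution in a sequence of shrinking balls. It was carried over to nonlocal elliptic systems by Caffarelli and D\'avila \cite{CD}, and to local and nonlocal parabolic systems by Banerjee, D\'avila and Sire \cite{BDS}. These two papers are the closest to ours. In both the operator is linear, and the proof rests on its weak Harnack inequality.

Much less is known for $p\ne2$. For the local $p$-Laplacian, Fardoun and Regbaoui \cite{FR} prove regularity of weakly $p$-harmonic maps with a sufficiently small range. Schikorra, Sire and Wang \cite{SSW} constructed global weak solutions of the $W^{s,p}$-harmonic map flow, leaving their regularity open. The regularity theory of fractional harmonic maps treats the conformal case $sp=n$ \cite{DR,Sch,KNS}, or uses small energy, stationarity or minimality \cite{MPS,KNS,Vin}. See \cite{DHSW} for partial regularity of a heat flow with $p=2$. We know of no earlier sharp condition on the range for $p\neq2$, even for time independent solutions and $K=|x-y|^{-n-sp}$.

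Our aim is to find this condition for every $p$. The obstacle is that the natural supersolutions, $v=u\cdot e$ and $v=1-|u|^2$, are not supersolutions for $L$, so the scalar theory \cite{APT,Liao} does not apply. They are supersolutions for the linear operator with kernel $|u(x,t)-u(y,t)|^{p-2}K(x,y,t)$, for which no ellipticity bounds are available.

We use the method by which Str\"omqvist \cite{Str} proved local boundedness of scalar subsolutions. He adds to the solution a constant of the size of its tail, proves a Caccioppoli inequality for powers of the sum, and runs a Moser iteration whose exponents obey an affine recursion. Such an iteration survives the loss of a fixed power at each step, provided it starts from a large exponent. We apply it to $1/v$, where the lack of ellipticity turns out to cost only a fixed power. The large starting exponent comes from the long range interactions, which make \emph{all} negative moments of $v$ finite. Using these interactions as a source of positivity is an idea from the scalar theory, see \cite{Sil,CCV,Coz}.

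We use the cylinders
\[
Q_R(M)=B_R(x_0)\times I_R(M),\qquad I_R(M)=(t_0-M^{2-p}R^{sp},t_0].
\]
Suprema and oscillations are essential ones, and $e\in\R^N$ is a fixed unit vector. Constants $C$ may change from line to line and depend on $n,s,p,\Lambda$; further dependencies are indicated. The main theorem is the following.

\begin{theorem}\label{hemi}
Let $u\in C(I;L^2_{\rm loc}(\R^n))$ be a weak solution of \eqref{flow} in $\Omega\times I$, with $|u|=1$ and $u\cdot e\ge0$ in $\R^n\times I$. Let $I_0$ be the open set of times $t$ at which $u(\cdot,t)\cdot e$ is not zero almost everywhere in $\R^n$. Then $u$ is locally H\"older continuous in $\Omega\times I_0$. If $p\ge2$ and $t\in I_0$, then all later times of $I$ belong to $I_0$.
\end{theorem}

In particular, a weakly $W^{s,p}$-harmonic map into a closed hemisphere either takes all its values in the equator or is locally H\"older continuous. For the Cauchy problem we obtain regular solutions for all time, whatever the size of the energy.

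\begin{theorem}\label{global}
Let $K$ be independent of $t$. Suppose that $|u_0|=1$, $\E(u_0)<\infty$ and $u_0\cdot e\ge c$, where $0\le c<1$. If $c=0$, assume that $p\ge2$ and $u_0\cdot e\not\equiv0$. Then \eqref{flow} has a locally H\"older continuous weak solution in $\R^n\times(0,\infty)$ with $u\cdot e\ge c$, $\E(u(\cdot,t))\le\E(u_0)$ and $\|u(\cdot,t)-u_0\|_{L^2}\to0$ as $t\to0$. If $c>0$, then
\[
|u(x,t)-u(y,t)|\le C\bigl(|x-y|\,t^{-1/(sp)}\bigr)^\alpha ,
\]
where $C$ and $\alpha>0$ depend only on $n,s,p,\Lambda,c$.
\end{theorem}

Behind these results is a theorem for general systems. For constants $a,M>0$ and $a^*,h\ge0$ we consider the structure conditions
\begin{equation}\label{growth}
|u|\le M,\qquad |f|\le a\,\B u+h,\qquad u\cdot f\le a^*\B u+hM\qquad\text{in }\Omega\times I .
\end{equation}

\begin{theorem}\label{crit}
Let $u$ be a weak solution of \eqref{sys} that satisfies \eqref{growth}.

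{\rm(a)} If $a^*+aM<2$, then $u$ is locally H\"older continuous in $\Omega\times I$. More precisely, let $\eta\in(0,\frac1{10}]$, $H\ge1$ and $Q_R(M)\Subset\Omega\times I$ be such that
\[
a^*+aM\le2-10\eta,\qquad \sup_{\R^n\times I}|u|\le HM,\qquad hR^{sp}\le HM^{p-1}.
\]
Then there are $\alpha=\alpha(n,s,p,\Lambda,\eta)>0$ and $C=C(n,s,p,\Lambda,\eta,H)$ with
\begin{equation}\label{holder}
\osc_{Q_r(M)}u\le CM\Bigl(\frac rR\Bigr)^\alpha,\qquad 0<r\le R .
\end{equation}

{\rm(b)} Let $a^*+aM=2$, $h=0$, $u\in C(I;L^2_{\rm loc}(\R^n))$ and $|u|\le M$ in $\R^n\times I$. Then the conclusions of Theorem \ref{hemi} hold, with $I_0$ the set of times at which $M-|u(\cdot,t)|$ is not zero almost everywhere.
\end{theorem}

One may always take $a^*=aM$, so (a) applies whenever $aM<1$. This covers other targets. If $\mathcal N\subset\R^N$ is a closed submanifold of reach $r_0$, the right hand side of the flow into $\mathcal N$ is the normal part of $Lu$. By \cite[Theorem 4.18]{Fed}, the normal part of a chord $\zeta-\xi$ at $\xi$ has length at most $|\zeta-\xi|^2/(2r_0)$, so $a=1/r_0$. Hence solutions with values in a Euclidean ball of radius less than $r_0$ are H\"older continuous.

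Letting $R\to\infty$ in \eqref{holder} shows that ancient solutions in $\R^n$ with $h=0$ and $a^*+aM<2$ are constant. We show at the end of the paper that the hemisphere and the constant $2$ are optimal when $sp<n$. We do not claim uniqueness in Theorem \ref{global}, or stability of the constants as $s\to1$.

\subsection{Parabolic Sobolev spaces}

For a ball $B$ we use the norm
\[
\|Z\|_{W^{s,p}(B)}^p=\int_B|Z|^pdx+\int_B\int_B\frac{|Z(x)-Z(y)|^p}{|x-y|^{n+sp}}\,dxdy .
\]
There is $\chi=\chi(n,s,p)\in(1,\infty)$ such that $W^{s,p}(B)$ embeds continuously in $L^{p\chi}(B)$, and the embedding in $L^p(B)$ is compact \cite{DPV}.

\begin{lemma}\label{sob}
Let $\gamma=2-1/\chi>1$ and let $B$ have radius in $[\frac14,\frac12]$. Then
\[
\int_{t_1}^{t_2}\!\!\int_B|Z|^{p\gamma}dxdt\le C\int_{t_1}^{t_2}\|Z\|^p_{W^{s,p}(B)}dt\,\Bigl(\sup_{t_1<t<t_2}\int_B|Z|^pdx\Bigr)^{\gamma-1}.
\]
\end{lemma}

\begin{proof}
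By H\"older's inequality, $\int_B|Z|^{p\gamma}\le\|Z\|_{L^{p\chi}(B)}^p(\int_B|Z|^p)^{\gamma-1}$. Apply the embedding and integrate in time.
\end{proof}

\subsection{Weak solutions}

We abbreviate
\[
\delta g=g(x,t)-g(y,t),\qquad J(\xi)=|\xi|^{p-2}\xi,\qquad d\mu=K(x,y,t)\,dxdydt .
\]
Expressions containing $|\delta u|^{p-2}$ are read as zero where $\delta u=0$.

\begin{definition}
Let $f\in L^1_{\rm loc}(\Omega\times I)$. A function
\[
u\in L^\infty(\R^n\times I)\cap C(I;L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\Omega))
\]
is a \emph{weak solution} of \eqref{sys} if, for all $\varphi\in C_c^\infty(\Omega\times I;\R^N)$,
\[
-\int_I\int_\Omega u\cdot\partial_t\varphi\,dxdt+\frac12\int_I\int_{\R^n}\int_{\R^n}J(\delta u)\cdot\delta\varphi\,d\mu=\int_I\int_\Omega f\cdot\varphi\,dxdt .
\]
\end{definition}

For such $u$ we have $\B u\in L^1_{\rm loc}(\Omega\times I)$. If $z\in\R^N$ and $M,r>0$, then
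\begin{equation}\label{scale}
\tilde u(x,t)=M^{-1}\bigl(u(x_0+rx,t_0+M^{2-p}r^{sp}t)-z\bigr)
\end{equation}
solves a system of the same form, with a kernel satisfying \eqref{ell}. At corresponding points, $\tilde f=M^{1-p}r^{sp}f$ and $\B\tilde u=M^{-p}r^{sp}\B u$.

When $\overline{B_4}\subset\Omega$, we set for $x\in B_2$
\[
G=\frac12\int_{B_4}|\delta u|^pK\,dy,\qquad F=f-\int_{\R^n\setminus B_4}J(\delta u)K\,dy .
\]

\begin{lemma}\label{chain}
Let $u$ be a weak solution and $\overline{B_4}\times[t_1,t_2]\subset\Omega\times I$. Let $\Psi$ be smooth near a compact set that contains the values of $u$ on this cylinder. Let $\Phi(x,t)$ be Lipschitz and zero for $|x|\ge3/2$. Then
\begin{align*}
\int_{B_2}\Psi(u)\Phi\,dx\Big|_{t_1}^{t_2}&+\frac12\int_{t_1}^{t_2}\!\!\int_{B_4}\int_{B_4}J(\delta u)\cdot\delta\bigl(D\Psi(u)\Phi\bigr)d\mu\\
&=\int_{t_1}^{t_2}\!\!\int_{B_2}\bigl(F\cdot D\Psi(u)\Phi+\Psi(u)\partial_t\Phi\bigr)dxdt .
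\end{align*}
\end{lemma}

\begin{proof}
We may assume $\Psi\in C_c^\infty(\R^N)$. For test functions supported in $B_2$, the weak formulation holds with $B_4$ and $F$ in place of $\R^n$ and $f$. Mollify it in time, and let $u_\ep$ be the mollification of $u$. By density, the mollified equation can be tested at each time with bounded $W^{s,p}$ functions of compact support in $B_2$. We use $D\Psi(u_\ep)\Phi$ and integrate over $(t_1,t_2)$.

These test functions are uniformly bounded, and bounded in $L^p(t_1,t_2;W^{s,p}(B_4))$. Along a subsequence they converge almost everywhere, hence also weakly in that space. The mollifications of $J(\delta u)K|x-y|^{n+sp}$ converge strongly in $L^{p'}(|x-y|^{-n-sp}dxdydt)$, and those of $F$ converge in $L^1$. The terms at $t_1$ and $t_2$ converge because $u\in C(I;L^2(B_4))$.
\end{proof}

\subsubsection{Existence}

The following construction is standard, compare \cite{SSW}. We include it because we need to control the range.

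\begin{lemma}\label{exist}
Let $K$ be independent of $t$, $|u_0|=1$, $\E(u_0)<\infty$ and $u_0\cdot e\ge c$, where $0\le c<1$. Then \eqref{flow} has a weak solution in $\R^n\times(0,\infty)$ with $u\cdot e\ge c$, $\E(u(\cdot,t))\le\E(u_0)$, $\partial_tu\in L^2(\R^n\times(0,\infty))$ and $u(\cdot,0)=u_0$.
\end{lemma}

\begin{proof}
In polar coordinates on the sphere, let $\Pi$ replace the angle $\vartheta$ from $e$ by $\min\{\vartheta,\arccos c,\pi-\vartheta\}$. This function of $\vartheta$ is $1$-Lipschitz and does not increase $\sin\vartheta$. So $\Pi$ does not increase lengths of curves, and therefore does not increase lengths of chords. It retracts the sphere onto the cap $\{\xi\cdot e\ge c\}$.

Fix $\tau>0$, and let $u_j$ minimize $\E(w)+\frac1{2\tau}\|w-u_{j-1}\|_{L^2}^2$ among maps $w$ into the sphere. Minimizers exist by the compact embedding and Fatou's lemma. Replacing $u_j$ by $\Pi u_j$, we keep all $u_j$ in the cap. Comparison with $u_{j-1}$ gives
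\[
\E(u_j)+\frac1{2\tau}\sum_{i=1}^j\|u_i-u_{i-1}\|_{L^2}^2\le\E(u_0).
\]
Let $A$ be an antisymmetric matrix and $\phi\in C_c^\infty(\R^n)$. Since $\delta u_j\cdot A\,\delta u_j=0$, the variation $\exp(\ep\phi A)u_j$ yields
\begin{equation}\label{EL}
\int\frac{u_j-u_{j-1}}\tau\cdot Au_j\,\phi\,dx+\frac12\iint J(\delta u_j)\cdot Au_j(x)\,\delta\phi\,K\,dxdy=0 .
\end{equation}

By the Arzel\`a--Ascoli theorem, along a sequence $\tau\to0$ the piecewise constant and piecewise linear interpolants converge to one map $u$. The convergence is in $L^2_{\rm loc}(\R^n)$, locally uniformly in $t$, and almost everywhere. The difference quotients converge weakly in $L^2$ to $\partial_tu$, and $u$ has the stated bounds and initial value. On bounded time intervals the interpolants of $J(\delta u_j)$ are bounded in $L^{p'}(d\mu)$ and converge almost everywhere, hence weakly. Thus \eqref{EL} passes to the limit, and by density it extends to bounded, compactly supported $\phi\in L^p(0,\infty;W^{s,p}(\R^n))$. This says that $\partial_tu+Lu$ vanishes on the test functions $\phi Au$.

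Now let $\varphi\in C_c^\infty$ and $A_{ik}=e_i\otimes e_k-e_k\otimes e_i$. Then
\[
\varphi=\sum_{i<k}(\varphi\cdot A_{ik}u)A_{ik}u+\phi u,\qquad\phi=\varphi\cdot u .
\]
Since $\partial_tu\cdot u=0$ and $\delta u\cdot\delta(\phi u)=\frac12|\delta u|^2(\phi(x,t)+\phi(y,t))$, the last term contributes $\iint(\B u)\,u\cdot\varphi\,dxdt$. This is \eqref{flow}.
\end{proof}

\section{Estimates for supersolutions}

In this section $u$ is a weak solution of \eqref{sys}, $\overline{B_4}\subset\Omega$, and $v=V(u)$, where
\[
V(\xi)=1-|\xi|^2+d_0\quad(0\le d_0\le1)\qquad\text{or}\qquad V(\xi)=\xi\cdot e .
\]
Put $\rho=1$ in the first case and $\rho=0$ in the second. We work on compact subintervals of $I$ on which $|u|\le1$ and $v\ge0$ in $B_4$. Then $v\le2$ there. We set
\[
\theta=\min\{1,p-1\},\qquad\beta=\min\{2/p,p-1\}\le\theta,\qquad q=p/\theta .
\]
Whenever $|u(x,t)|,|u(y,t)|\le1$, we have $|\delta v|\le2|\delta u|\le4$, and consequently
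\begin{equation}\label{two}
C^{-1}|\delta v|^{\max\{1,p-1\}}\le|\delta u|^{p-2}|\delta v|\le C|\delta v|^\theta .
\end{equation}
We begin with the equation satisfied by $v$.

\begin{lemma}\label{eqv}
For $x\in B_2$ let
\begin{equation}\label{S}
S=2\rho\,\B u+f\cdot DV(u)-\int_{\R^n\setminus B_4}|\delta u|^{p-2}\delta v\,K\,dy .
\end{equation}
If $g$ is smooth near $[0,2]$ and $\Phi$ is as in Lemma \ref{chain}, then
\begin{align}\label{weakv}
\int_{B_2}g(v)\Phi\,dx\Big|_{t_1}^{t_2}&+\frac12\int_{t_1}^{t_2}\!\!\int_{B_4}\int_{B_4}|\delta u|^{p-2}\delta v\,\delta\bigl(g'(v)\Phi\bigr)d\mu\\
&=\int_{t_1}^{t_2}\!\!\int_{B_2}\bigl(Sg'(v)\Phi+g(v)\partial_t\Phi\bigr)dxdt .\notag
\end{align}
\end{lemma}

\begin{proof}
Since $D^2V=-2\rho\,\mathrm{Id}$,
\[
DV(u(x,t))\cdot\delta u=\delta v-\rho|\delta u|^2,\qquad DV(u(y,t))\cdot\delta u=\delta v+\rho|\delta u|^2 .
\]
The first identity gives $S=2\rho G+F\cdot DV(u)$. Together they give, for $w=g'(v)\Phi$,
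\[
\delta u\cdot\delta(DV(u)w)=\delta v\,\delta w-\rho|\delta u|^2\bigl(w(x,t)+w(y,t)\bigr).
\]
Now apply Lemma \ref{chain} with $\Psi=g\circ V$.
\end{proof}

For $\kappa,\tau\in(0,1]$ and $U=B_1\times(-\tau,0)$, we shall use the hypothesis
\begin{equation}\label{hyp}
S\ge\kappa(1+vG)-\kappa^{-1}v^\theta\quad\text{in }U,\qquad\int_UG\,dxdt\le\kappa^{-1}.
\end{equation}
Under this hypothesis, constants may also depend on $\kappa$ and $\tau$. They never depend on $d_0$.

\subsection{Caccioppoli estimate}

Let $\phi(x,t)\in[0,1]$ be Lipschitz with constant $A\ge1$ and zero for $|x|\ge1$. For $d\in(0,1]$ and $k\ge1$ put
\[
v_d=v+d,\qquad W=\frac{\phi^q}{v_d},\qquad
T_k=\begin{cases}(v_dG)^{1-2/p}\,W^{k-2/p}&\text{if }p>2,\\ 0&\text{if }p\le2.\end{cases}
\]
The power $q$ is chosen so that $v_d^\theta\phi^{-p}=W^{-\theta}$ where $\phi>0$. We read $W^0$ as $1$.

\begin{lemma}\label{err}
For $k\ge1$ and almost every $t$,
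\[
\frac12\int_{B_4}\int_{B_4}|\delta u|^{p-2}\delta v\,\delta(W^k)\,K\,dxdy\le CkA^p\int_{B_1}\bigl(W^{k-\theta}+T_k\bigr)dx .
\]
\end{lemma}

\begin{proof}
We suppress $t$. The function $E=|\delta u|^{p-2}\delta v\,\delta(W^k)$ is symmetric in $x,y$. It therefore suffices to integrate it over the pairs with $v(x)>v(y)$ and $W(x)>W(y)$. For these, $\phi(x)>0$. With $\ell=q|\delta\phi|/\phi(x)$, Bernoulli's inequality gives
\[
1-\ell\le\frac{\phi^q(y)}{\phi^q(x)}=\frac{v_d(y)}{v_d(x)}\cdot\frac{W(y)}{W(x)} .
\]
Both factors on the right lie in $[0,1]$, so each is at least $1-\ell$. Hence
\[
\delta v\le\ell\,v_d(x),\qquad\delta(W^k)\le k\ell\,W^k(x).
\]
Note also that $\int_{B_4}|\delta\phi|^pK\,dy\le CA^p$.

If $p\le2$, then \eqref{two} gives
\[
E\le Ck\ell^pv_d^\theta(x)W^k(x)\le Ck|\delta\phi|^pW^{k-\theta}(x),
\]
and we integrate in $y$. If $p>2$, then $q=p$ and
\[
E\le Ck\,|\delta u|^{p-2}|\delta\phi|^2\,\bigl(\phi^{-2}v_dW^k\bigr)(x).
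\]
By H\"older's inequality, the integral of this against $K\,dy$ is at most
\[
CkA^2G^{1-2/p}\phi^{-2}v_dW^k=CkA^2T_k,
\]
because $\phi^{-2}=(v_dW)^{-2/p}$.
\end{proof}

\begin{lemma}\label{cacc}
Assume \eqref{hyp}, and let $\phi(\cdot,-\tau)=0$. For $k\ge1+\beta$,
\begin{equation}\label{cac}
\frac1k\sup_{-\tau<t<0}\int_{B_1}v_dW^kdx+\int_U(1+vG)W^kdxdt\le CkA^p\int_U\bigl(W^{k-\theta}+T_k\bigr)dxdt .
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{weakv} take $g(v)=v_d^{1-k}/(k-1)$, $\Phi=\phi^{qk}$ and $t_1=-\tau$. Then $g'(v)\Phi=-W^k$, and
\begin{align*}
&\frac1{k-1}\int_{B_1}v_dW^k(x,t_2)\,dx+\int_{-\tau}^{t_2}\!\!\int_{B_1}SW^kdxdt\\
&\quad=\frac12\int_{-\tau}^{t_2}\!\!\int_{B_4}\int_{B_4}|\delta u|^{p-2}\delta v\,\delta(W^k)\,d\mu+\frac{qk}{k-1}\int_{-\tau}^{t_2}\!\!\int_{B_1}v_d^{1-k}\phi^{qk-1}\partial_t\phi\,dxdt .
\end{align*}
By \eqref{hyp}, $SW^k\ge\kappa(1+vG)W^k-\kappa^{-1}W^{k-\theta}$. Since $v_d\le3$, we have $v_d^{1-k}\phi^{qk-1}\le3W^{k-\theta}$. Apply Lemma \ref{err} and take the supremum over $t_2$.
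\end{proof}

\subsection{Local positivity of supersolutions}

The powers of $W$ on the right of \eqref{cac} are lower than those on the left. This gives all negative moments of $v$.

\begin{lemma}\label{mom}
Assume \eqref{hyp}, and let $U_0=B_{1/2}\times(-\tau/2,0)$. Then $v>0$ almost everywhere in $U_0$, and for every $k\ge1$,
\[
\int_{U_0}(1+G)v^{-k}dxdt\le C(k).
\]
\end{lemma}

\begin{proof}
Fix $\phi$ as in Lemma \ref{cacc} with $\phi=1$ in $U_0$ and $A\le C$. For $k\ge1+\beta$,
\[
W^{k-\theta}+T_k\le1+2W^{k-\beta}+v_dGW^{k-\beta}.
\]
As $W\le1/d$, Young's inequality lets us absorb the term $W^{k-\beta}$ in \eqref{cac}. Thus
\begin{equation}\label{step}
\int_U(1+vG)W^kdxdt\le C(k)\Bigl(1+\int_Uv_dGW^{k-\beta}dxdt\Bigr).
\end{equation}
The left side increases to a limit $X_k$ as $d\downarrow0$.

For $k=1+\beta$ the last integrand is $G\phi^q$, so $X_{1+\beta}\le C$. In particular $v>0$ almost everywhere in $\{\phi>0\}$. For $k\ge1+2\beta$ we have $v_d^{1-k+\beta}\le v^{1-k+\beta}$, so \eqref{step} gives $X_k\le C(k)(1+X_{k-\beta})$. By induction, $X_{1+j\beta}\le C(j)$ for all $j\ge1$. Since $v\le2$, the lemma follows.
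\end{proof}

\begin{lemma}\label{moser}
Assume \eqref{hyp}. Then $v\ge c_*$ in $B_{1/4}\times(-\tau/4,0)$, where $c_*\in(0,1)$ depends only on $n,s,p,\Lambda,\kappa,\tau$.
\end{lemma}

\begin{proof}
Let $r_j=\frac14(1+2^{-j})$, $\Gamma_j=(-\tau r_j,0)$ and $U_j=B_{r_j}\times\Gamma_j$. Choose $\phi=1$ in $U_{j+1}$ and $\phi=0$ in $U\setminus U_j$, with $A\le C2^j$. Let $k>p+1$. All terms in \eqref{cac} are monotone in $d$, so we may put $d=0$. By Lemma \ref{mom} the integrals over $U$ remain finite. For $p>2$ we now have
\[
T_k=(vGW^k)^{1-2/p}(W^{k-1})^{2/p},
\]
and the first factor can be absorbed by Young's inequality. Since $W^{k-\theta}\le2v^{-k}$, we obtain for every $p$
\begin{equation}\label{pre}
\sup_{\Gamma_{j+1}}\int_{B_{r_{j+1}}}v^{1-k}dx+\int_{U_{j+1}}Gv^{1-k}dxdt\le C(2^jk)^C\int_{U_j}v^{-k}dxdt .
\end{equation}

Let $Z=v^{-(k-p-1)/p}$. Then $Z^p\le2^pv^{1-k}$. By the mean value theorem and $|\delta v|\le2|\delta u|$,
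\[
|\delta Z|^p\le(2k)^p\bigl(v^{1-k}(x,t)+v^{1-k}(y,t)\bigr)|\delta u|^p .
\]
Hence \eqref{ell}, \eqref{pre} and Lemma \ref{sob} give
\[
\int_{U_{j+1}}v^{-\gamma(k-p-1)}dxdt\le\Bigl(C(2^jk)^C\int_{U_j}v^{-k}dxdt\Bigr)^\gamma .
\]
The exponents
\[
k_j=\frac{(p+1)\gamma}{\gamma-1}+\gamma^j
\]
satisfy $k_{j+1}=\gamma(k_j-p-1)$. Therefore $Y_j=\int_{U_j}v^{-k_j}dxdt$ obeys $Y_{j+1}\le(C^{j+1}Y_j)^\gamma$, and
\[
Y_j^{\gamma^{-j}}\le C^{\sum_{i\ge0}(i+1)\gamma^{-i}}\,Y_0 .
\]
Since $k_j\gamma^{-j}\to1$, we conclude that $1/v\le CY_0$ in $B_{1/4}\times(-\tau/4,0)$. Finally, $Y_0\le C$ by Lemma \ref{mom}.
\end{proof}

\section{H\"older continuity}

\subsection{Reduction of the range}

Let $\eta\in(0,\frac1{10}]$ and $\sigma\in(0,\frac14]$. We consider a weak solution in a neighborhood of $\overline{B_4}\times[-1,0]$ such that
\begin{equation}\label{N1}
|u(y,t)|\le\max\{1,\sigma|y|\}^{s/2}\quad\text{in }\R^n\times(-1,0).
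\end{equation}
We also assume that, at almost every point of $B_2\times(-1,0)$,
\begin{equation}\label{N2}
f\cdot(u-c)\le(1-\eta)\B u+2\sigma^{sp}\quad\text{for all }c\in\R^N\text{ with }|c|+|u-c|\le1+\eta .
\end{equation}
Constants may now depend on $\eta$, but not on $\sigma$. We shift by the size of the tail and set
\[
v=1-|u|^2+\sigma^{sp}.
\]
Let $\psi$ be the multiple of $(1-|x|)_+$ with integral one, and let $\bar u(t)=\int u(x,t)\psi(x)\,dx$.

\begin{lemma}\label{energy}
We have $S\ge2\eta G-Cv^\theta$ in $B_2\times(-1,0)$, and $\int_{-1}^0\int_{B_1}G\,dxdt\le C$.
\end{lemma}

\begin{proof}
By \eqref{N2} with $c=0$, the first two terms of \eqref{S} add up to at least $2\eta G-4\sigma^{sp}$. We split the integral in \eqref{S} at $|y|=1/\sigma$. For $|y|\le1/\sigma$ we have $|u(y,t)|\le1$ and $\delta v\le v(x,t)$, so by \eqref{two} this part is at most $Cv^\theta$. For $|y|>1/\sigma$,
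\[
|\delta u|^{p-2}|\delta v|\le(1+|u(y,t)|)^p\le2^p(\sigma|y|)^{sp/2},
\]
so this part is at most $C\sigma^{sp}$. As $\sigma^{sp}\le v^\theta$, the first claim follows.

Next use \eqref{weakv} with $g(v)=v$ and $\Phi=\phi^p$, where $\phi(x)$ is a cutoff equal to $1$ in $B_1$. By Young's inequality,
\[
|\delta u|^{p-2}|\delta v||\delta(\phi^p)|\le\frac\eta2|\delta u|^p\bigl(\phi^p(x)+\phi^p(y)\bigr)+C|\delta\phi|^p .
\]
Hence $2\eta\iint G\phi^p\le\eta\iint G\phi^p+C$.
\end{proof}

Since $f$ is only integrable, the equation gives no uniform modulus of continuity for $\bar u$. The next lemma is a substitute. The function $\Psi$ in its proof is a variant of the convex functions of J\"ager and Kaul \cite{JK} and Kendall \cite{Ken}.

\begin{lemma}\label{back}
For $\nu\in(0,1)$ there is $\tau\in(0,1)$, depending only on $n,s,p,\Lambda,\eta,\nu$, such that $|\bar u(0)|\le1-\nu$ implies $|\bar u(t)|\le1-\tau$ for $-\tau<t<0$.
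\end{lemma}

\begin{proof}
Suppose that $m=\bar u(t_1)$ satisfies $|m|>1-\tau$ for some $t_1\in(-\tau,0)$. Then
\begin{equation}\label{var}
\int|u(x,t_1)-m|^2\psi\,dx\le1-|m|^2\le2\tau .
\end{equation}
Let $j=\lceil4/\eta\rceil$. On the ball where $Y(\zeta)=(1+\eta/2)^2-|\zeta|^2$ is positive, define
\[
\Psi(\zeta)=\frac{|\zeta-m|^{2j+2}}{Y(\zeta)^j}.
\]
Fix $|\xi|\le1$ and put $b=|\xi-m|^2/Y(\xi)$. Apply the inequality $r^{j+1}\ge(j+1)b^jr-jb^{j+1}$ to $r=|\zeta-m|^2/Y(\zeta)$. This gives
\[
\Psi(\zeta)\ge(j+1)b^j|\zeta-m|^2-jb^{j+1}Y(\zeta),
\]
with equality at $\zeta=\xi$. Up to an additive constant, the right side is $\omega|\zeta-c|^2$, where
\[
\omega=\omega(\xi)=b^j(j+1+jb),\qquad c=c(\xi)=\frac{(j+1)m}{j+1+jb}.
\]
It follows that $D\Psi(\xi)=2\omega(\xi)(\xi-c(\xi))$ and
\begin{equation}\label{convex}
\Psi(\zeta)\ge\Psi(\xi)+D\Psi(\xi)\cdot(\zeta-\xi)+\omega(\xi)|\zeta-\xi|^2 .
\end{equation}

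The set $\{\zeta\in\R^N:|\zeta-m|^2\le bY(\zeta)\}$ is a closed ball with center $c'=m/(1+b)$. It contains $\xi$ and is contained in $\{Y\ge0\}$. So $|c'|+|\xi-c'|\le1+\eta/2$. Since $|c-c'|\le1/j$, we get $|c|+|\xi-c|\le1+\eta$, and \eqref{N2} applies with $c=c(u)$. By \eqref{N1}, $\B u\le G+C$ and $|F-f|\le C$. Therefore
\[
F\cdot D\Psi(u)\le2\omega(u)G+C .
\]
Using \eqref{convex} at both $u(x,t)$ and $u(y,t)$, we also find
\[
\delta u\cdot\delta\bigl(D\Psi(u)\psi\bigr)\ge\delta(\Psi(u))\,\delta\psi+|\delta u|^2\bigl((\omega(u)\psi)(x,t)+(\omega(u)\psi)(y,t)\bigr).
\]

Insert both inequalities in Lemma \ref{chain} with $\Phi=\psi$. The terms $2\iint\omega(u)G\psi$ cancel, and we are left with
\[
\int\Psi(u)\psi\,dx\Big|_{t_1}^0\le C\tau+C\int_{-\tau}^0\int_{B_4}\int_{B_4}|\delta u|^{p-1}|\delta\psi|\,d\mu\le C\tau^{1/p}.
\]
The last step uses H\"older's inequality and Lemma \ref{energy}; note that $\delta\psi=0$ unless $x$ or $y$ lies in $B_1$. On the unit ball, $C^{-1}|\zeta-m|^{2j+2}\le\Psi(\zeta)\le C|\zeta-m|^2$. By \eqref{var} and Jensen's inequality, $|\bar u(0)-m|^{2j+2}\le C\tau^{1/p}$. For small $\tau$ this contradicts $|\bar u(0)|\le1-\nu$.
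\end{proof}

\begin{lemma}\label{shrink}
For $\nu\in(0,1)$ there are $\sigma,\ep\in(0,\frac14]$, depending only on $n,s,p,\Lambda,\eta,\nu$, such that \eqref{N1}, \eqref{N2} and $|\bar u(0)|\le1-\nu$ imply
\[
|u|\le1-\ep\quad\text{in }B_{1/4}\times(-\ep,0).
\]
\end{lemma}

\begin{proof}
Take $\tau$ from Lemma \ref{back}. At points of $B_1\times(-\tau,0)$ where $v\le\tau/2$ we have $|u|\ge1-\tau/2$. There, by \eqref{ell} and Jensen's inequality,
\[
G(x,t)\ge C^{-1}|u(x,t)-\bar u(t)|^p\ge C^{-1}\tau^p .
\]
Hence $G\ge C^{-1}\tau^p(1-(2v/\tau)^\theta)$ throughout $B_1\times(-\tau,0)$. Also $G\ge vG/2$. By Lemma \ref{energy}, hypothesis \eqref{hyp} holds with a constant $\kappa$ that does not depend on $\sigma$. Lemma \ref{moser} gives $1-|u|^2+\sigma^{sp}\ge c_*$ in $B_{1/4}\times(-\tau/4,0)$. Choose $\sigma$ with $\sigma^{sp}\le c_*/2$, and $\ep=\frac14\min\{c_*,\tau\}$.
\end{proof}

\subsection{Proofs of the main results}

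The iteration below follows the shrinking ball scheme of \cite{Caf,CD}. The tail is controlled by a growth condition, as in \cite{Sil}.

\begin{proof}[\bf Proof of Theorem \ref{crit}(a)]
Write $M_0,R_0$ for the numbers $M,R$ of the statement, and let $(x_0,t_0)=(0,0)$. By \eqref{growth}, $f\cdot(u-c)$ is bounded above by each of
\[
(a^*+a|c|)\B u+h(M_0+|c|)\qquad\text{and}\qquad a|u-c|\,\B u+h|u-c| .
\]
Taking the mean of the two and using $aM_0\le2$, we get
\begin{equation}\label{balls}
f\cdot(u-c)\le(1-\eta)\B u+2hM_0\quad\text{if }|c|+|u-c|\le(1+4\eta)M_0 .
\end{equation}

We say that $P(z,M,R)$ holds if $Q_R(M)\subset Q_{R_0}(M_0)$, $hM_0R^{sp}\le M^p$, and
\[
|u(y,t)-z|\le M\max\{1,|y|/R\}^{s/2}\quad\text{in }\R^n\times I_R(M).
\]
This property persists when $R$ decreases. If $|z'-z|\le\eta M$, it implies $P(z',(1+\eta)M,c_0R)$, where $c_0=2^{-|p-2|/(sp)}$. By assumption, $P(0,M_0,H^{-2/s}R_0)$ holds. We write $(u)_r=\int u(rx,0)\psi(x)\,dx$.

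\emph{Step 1.} Let $\nu\in(0,1)$, and take $\sigma,\ep$ from Lemma \ref{shrink}. Choose $\lambda>0$ with
\[
(1-\ep)^{2-p}\lambda^{sp}\le\ep\sigma^{sp},\qquad(4\lambda/\sigma)^{s/2}\le1-\ep .
\]
We claim that $P(z,M,R)$ implies $P(z,(1-\ep)M,\lambda R)$, provided that
\begin{equation}\label{cond}
|z|+(1+\eta)M\le(1+4\eta)M_0\qquad\text{and}\qquad|(u)_{\sigma R}-z|\le(1-\nu)M .
\end{equation}
Indeed, rescale by \eqref{scale} with $r=\sigma R$. Then \eqref{N1} holds, and \eqref{N2} follows from \eqref{balls} and the first part of \eqref{cond}. By Lemma \ref{shrink} and the choice of $\lambda$, we have $|u-z|\le(1-\ep)M$ in $B_{\sigma R/4}\times I_{\lambda R}((1-\ep)M)$. For $|y|\ge\sigma R/4$ and the same times,
\[
|u(y,t)-z|\le M\Bigl(\frac{4|y|}{\sigma R}\Bigr)^{s/2}\le(1-\ep)M\Bigl(\frac{|y|}{\lambda R}\Bigr)^{s/2}.
\]
The condition on $h$ is preserved because $\lambda^s\le1-\ep$.

\emph{Step 2.} There are $\ep_*,\lambda_*\in(0,1)$, depending only on $n,s,p,\Lambda,\eta$, with the following property. Suppose that $P(z,M,R)$ holds and
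\begin{equation}\label{inv}
|z|+(1+\eta)M\le(1+\eta)M_0 .
\end{equation}
Then $P(z',M',\lambda_*R)$ holds for some $z',M'$ that satisfy \eqref{inv} and $M/2\le M'\le(1-\ep_*)M$.

To see this, let $\sigma_1,\ep_1,\lambda_1$ be the constants of Step 1 for $\nu_1=\eta^2/2$. Let $l$ be the least integer with $(1+\eta)^2(1-\ep_1)^l\le1$. Let $\sigma_2,\ep_2,\lambda_2$ be the constants of Step 1 for
\[
\nu_2=\frac{\eta^4}{32}\bigl(c_0\sigma_1\lambda_1^l\bigr)^n .
\]
Put $r=\sigma_2R$ and $m=(u)_r$, so that $|m-z|\le M$. If $|m-z|\le(1-\nu_2)M$, Step 1 gives $P(z,(1-\ep_2)M,\lambda_2R)$, as required.

Otherwise,
\[
\int|u(rx,0)-m|^2\psi\,dx\le M^2-|m-z|^2\le2\nu_2M^2 .
\]
Since $\psi$ is radially nonincreasing, it follows that
\begin{equation}\label{means}
|(u)_{\varrho r}-m|\le(2\nu_2\varrho^{-n})^{1/2}M\le\frac{\eta^2}4M\qquad\text{for }c_0\sigma_1\lambda_1^l\le\varrho\le1 .
\end{equation}
We move the center towards $m$. Set
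\[
z'=z+\eta(m-z),\qquad M^{(i)}=(1+\eta)(1-\ep_1)^iM,\qquad R^{(i)}=c_0\lambda_1^ir .
\]
Then $P(z',M^{(0)},R^{(0)})$ holds. By \eqref{inv}, for every $i\geq0$,
\[
|z'|+(1+\eta)M^{(i)}\le|z|+(1+\eta)M+3\eta M\le(1+4\eta)M_0 .
\]
For $i<l$ we have $M<(1+\eta)M^{(i)}$, so \eqref{means} gives
\[
|(u)_{\sigma_1R^{(i)}}-z'|\le(1-\eta)M+\frac{\eta^2}4M\le(1-\nu_1)M^{(i)} .
\]
Thus Step 1 applies $l$ times and yields $P(z',M^{(l)},R^{(l)})$. Here $M/2\le M^{(l)}\le M/(1+\eta)$. Consequently $|z'|+(1+\eta)M^{(l)}\le|z|+(1+\eta)M$, and \eqref{inv} is preserved. Both cases are covered by $\ep_*=\min\{\ep_2,\eta/2\}$ and $\lambda_*=\min\{\lambda_2,c_0\lambda_1^l\sigma_2\}$.

\emph{Step 3.} Let $R_*=H^{-2/s}R_0$. Iterating Step 2, we obtain $P(z_j,M_j,\lambda_*^jR_*)$ with $2^{-j}M_0\le M_j\le(1-\ep_*)^jM_0$. The cylinder $Q_{\lambda_*^jR_*}(M_j)$ contains $Q_{r_j}(M_0)$, where $r_j=(c_0\lambda_*)^jR_*$. Hence
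\[
\osc_{Q_{r_j}(M_0)}u\le2(1-\ep_*)^jM_0 .
\]
This proves \eqref{holder} with $\alpha=\log(1-\ep_*)/\log(c_0\lambda_*)$. For $(x_0,t_0)$ in a compact subset of $\Omega\times I$, the same $R_0$ and $H$ can be used. So $u$ has a locally H\"older continuous representative.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{hemi} and Theorem \ref{crit}(b)]
In Theorem \ref{hemi}, let $v=u\cdot e$, so that $f\cdot DV(u)=v\,\B u$. In Theorem \ref{crit}(b), rescale so that $M=1$ and let $v=1-|u|^2$. Then
\[
2\B u-2f\cdot u\ge(2-a^*-a|u|)\B u=a(1-|u|)\B u\ge\frac a2\,v\,\B u .
\]
In both cases $|u|\le1$ and $v\ge0$ in $\R^n\times I$, and the first two terms of \eqref{S} add up to at least $c_1v\,\B u$, with $c_1>0$. In the rest of the proof, constants may depend on $u$.

Let $x_0\in\Omega$ and $t_0\in I_0$. There is a bounded annulus $D$ centered at $x_0$, with positive inner radius, on which $v(\cdot,t_0)$ has positive mean. By continuity this mean is at least $2b>0$ for $t$ near $t_0$. After a translation and a dilation of space and time, we may assume that
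\[
(x_0,t_0)=(0,-\tfrac18),\qquad\overline{B_4}\times[-1,0]\subset\Omega\times I,\qquad D\cap B_4=\emptyset,
\]
and that the mean is at least $2b$ for $-1\le t\le0$.

Since $(\delta v)_+\le v(x,t)$, the bounds \eqref{two} and \eqref{ell} give, in $B_2\times I$,
\begin{equation}\label{Slow}
S\ge c_1vG-Cv^\theta+C^{-1}\int_D\bigl(v(y,t)-v(x,t)\bigr)_+^{\max\{1,p-1\}}dy .
\end{equation}
Let $-1<t<0$. Where $v(x,t)\le b$, the last term is bounded below by a positive constant, by Jensen's inequality. Where $v(x,t)>b$, the same constant is at most $Cv^\theta$. Since $G$ is integrable, \eqref{hyp} holds with $\tau=1$ and some $\kappa>0$. By Lemma \ref{moser}, $v\ge c_*$ in the neighborhood $B_{1/4}\times(-\frac14,0)$ of $(x_0,t_0)$.

We apply Theorem \ref{crit}(a) in this neighborhood. In the case of Theorem \ref{crit}(b) we have $|u|\le M'=(1-c_*)^{1/2}$ there, and $a^*+aM'<2$. In the case of Theorem \ref{hemi}, the solution $u-c_*e$ is bounded there by $M'=(1-c_*^2)^{1/2}<1$. It satisfies \eqref{growth} with $a=1$, $a^*=M'$ and $h=0$. In both cases $u$ is H\"older continuous near $(x_0,t_0)$.

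Finally let $p\ge2$, so that $\theta=1$, and let $t_2\in I$, $t_2>t_0$. Take a nonzero cutoff $\phi(x)$ supported in $B_{1/4}$. Use \eqref{weakv} on $[t_0,t_2]$ with $g(v)=-\log(v+d)$ and $\Phi=\phi^p$, so that $g'(v)\Phi=-W$. By \eqref{Slow}, $-SW\le C$. Lemma \ref{err} with $k=1$, where $T_1\le1+G$, then gives
\[
-\int\log(v+d)\,\phi^pdx\Big|_{t_0}^{t_2}\le C\int_{t_0}^{t_2}\!\!\int_{B_1}(1+G)\,dxdt ,
\]
with $C$ independent of $d$. The term at $t_0$ stays bounded as $d\to0$, because $v(\cdot,t_0)\ge c_*$ in $B_{1/4}$. So $v(\cdot,t_2)$ cannot vanish identically, that is, $t_2\in I_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{global}]
Let $u$ be the solution from Lemma \ref{exist}. If $c=0$, all small positive times belong to $I_0$. Since $p\ge2$, Theorem \ref{hemi} gives $I_0=(0,\infty)$ and the H\"older continuity.

If $c>0$, then $|u-ce|\le M=(1-c^2)^{1/2}$ everywhere. Apply \eqref{holder} to $u-ce$ at the point $(x,t)$, with $a=H=1$, $a^*=M$, $h=0$ and $R^{sp}=M^{p-2}t/2$. This gives the estimate for $|x-y|<R$. For $|x-y|\ge R$ it follows from $|u|=1$.
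\end{proof}

\subsection*{Sharpness}

The classical example $u_*(x)=x/|x|$ works here as well. Let $sp<n$ and $K=|x-y|^{-n-sp}$. By homogeneity and rotation invariance, $\B u_*$ is a finite multiple of $|x|^{-sp}$. This is locally integrable, so $u_*\in W^{s,p}_{\rm loc}(\R^n)$.

Let $L_\ep$ and $\B_\ep$ be defined with $K$ restricted to $|x-y|>\ep$. By symmetry $L_\ep u_*(x)$ is parallel to $u_*(x)$. Since $\delta u_*\cdot u_*(x)=\frac12|\delta u_*|^2$, we have $L_\ep u_*=(\B_\ep u_*)u_*$. Letting $\ep\to0$ in the weak formulation, we see that $u_*$ is a discontinuous, time independent solution of $\partial_tu+Lu=(\B u)u$.

The map $(u_*,0)$ takes its values in the equator of the unit sphere of $\R^{n+1}$. Hence the exception in Theorem \ref{hemi} is necessary, and the theorem has no analogue for a larger cap. Moreover, $u_*$ satisfies \eqref{growth} with $a=a^*=1$, $h=0$ and any $M\ge1$. Thus Theorem \ref{crit}(a) cannot be extended to $a^*+aM\le2$, and in Theorem \ref{crit}(b) the number $2$ cannot be replaced by a larger one.

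\end{document}
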